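\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\nwd}{\operatorname{nwd}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[Fr\'echet-Urysohn spaces of $\pi$-weight $\mathfrak b$]
{There may be no countable Fr\'echet-Urysohn space of $\pi$-weight $\mathfrak b$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dow constructed in ZFC a countable regular Fr\'echet-Urysohn space of
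$\pi$-weight at least $\mathfrak b$. Dow and Pecoraro obtained one of
$\pi$-weight exactly $\mathfrak b$ from $\mathfrak c\leq\omega_2$, and it
has been open whether ZFC suffices. Assuming the consistency of large
cardinals, we show that it does not. In our model
$\mathfrak b=\mathfrak d=\omega_2$, $\mathfrak c=\omega_3$, and every
countable regular Fr\'echet-Urysohn space of uncountable $\pi$-weight has
$\pi$-weight $\mathfrak c$.
\end{abstract}

\maketitle

\section{Introduction}

Our main theorem and its two corollaries are as follows. Regular spaces are
assumed to be Hausdorff.

\begin{theorem}\label{main}
Let $\kappa$ be an inaccessible cardinal in which the measurable cardinals
are stationary, and let $\lambda>\kappa$ be regular with
$\lambda^\kappa=\lambda$. There is a forcing extension in which
$\mathfrak b=\mathfrak d=\kappa=\omega_2$, $\mathfrak c=\lambda$, and no
countable regular Fr\'echet-Urysohn space has $\pi$-weight $\omega_1$ or
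$\omega_2$.
\end{theorem}

\begin{corollary}\label{spectrum}
Relative to the existence of such a $\kappa$, it is consistent that
$\mathfrak b=\mathfrak d=\omega_2$, $\mathfrak c=\omega_3$, and the
$\pi$-weights of countably infinite regular Fr\'echet-Urysohn spaces are
exactly $\omega$ and $\mathfrak c$.
\end{corollary}

\begin{corollary}\label{independent}
Relative to the same hypothesis, the existence of a countable regular
Fr\'echet-Urysohn space of $\pi$-weight $\mathfrak b$ is independent of
$\mathrm{ZFC}+\mathfrak c=\omega_3$.
\end{corollary}

A space is Fr\'echet-Urysohn if each point in the closure of a set is the
limit of a sequence from that set. A $\pi$-base is a family of non-empty open
sets such that every non-empty open set contains one of them, and the
$\pi$-weight is the least size of a $\pi$-base. Juh\'asz asked for a ZFC
example of a countable regular Fr\'echet-Urysohn space of uncountable
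$\pi$-weight. Dow \cite{Dow14} found one by refining a topology of
$\pi$-weight $\mathfrak b$, but the refinement is only known to have
$\pi$-weight at least $\mathfrak b$. Whether the value $\mathfrak b$ is always
attained is recorded as open by Dow and Pecoraro \cite{DP}, and is asked by
Figueroa-Sierra, Guzm\'an, Hru\v s\'ak and Kwela \cite{FGHK}.

The value $\mathfrak b$ is attained if $\mathfrak p=\mathfrak b$ or
$\mathfrak b=\mathfrak c$, and hence if $\mathfrak c\leq\omega_2$
(\cite{DP}, see also \cite{FGHK}). So the values of $\mathfrak b$ and
$\mathfrak c$ in Corollary \ref{spectrum} are the least possible. In the
model of Hru\v s\'ak and Ramos-Garc\'ia \cite{HR} for Malykhin's problem, no
$\pi$-weight strictly between $\omega$ and $\mathfrak c$ occurs, but there
$\mathfrak b=\mathfrak c$. Dow \cite{Dow25} determined the possible
$\pi$-weights in the Miller and random real models, both of which satisfy
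$\mathfrak p=\mathfrak b$.

The examples in \cite{DP}, which address a question from \cite{BMZ}, also
fail to be H-separable. Spaces of countable $\pi$-weight are H-separable, so
in the model of Corollary \ref{spectrum} every countable regular
Fr\'echet-Urysohn space of $\pi$-weight less than $\mathfrak c$ is
H-separable. In particular, the ZFC construction in \cite{DP} of a wH-separable
space that is not H-separable cannot be modified to give a Fr\'echet-Urysohn
space while keeping a base of size $\mathfrak b$.

We build on the method of Brendle and Hru\v s\'ak \cite{BH} and of \cite{HR},
in which a Laver-type poset adds a dense set that is ``sealed'' against
converging sequences. Our hitting lists and tame ideals are indexed versions
of notions from those papers and from \cite{HS}. Proposition \ref{frechet} and
Lemmas \ref{rank} and \ref{hitting} adapt known arguments.

That method needs a $\pi$-base to be present when the dense set is added.
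Since the posets add dominating reals, $\mathfrak b$ is the cofinality of the
length of the iteration, and a $\pi$-base of size $\mathfrak b$ need not appear
at any stage. We therefore add $\lambda$ sealed sets and do not try to keep
any of them dense. One member of a small $\pi$-base must miss $\lambda$ of
them, and Lemma \ref{mainLemma} shows that this open set is very thin. A second
application of the lemma, to a list of such thin open sets, gives a
contradiction. The measurable cardinals are used to prepare this second
application. We do not know whether they can be eliminated.

\section{The main construction}

This section describes the iteration, leaving the bookkeeping for later. The
ground model is denoted $M_0$. In it we fix a set $\Theta$ of ordinals and,
for each $\theta\in\Theta$, a non-empty family $\cF_\theta$ of non-empty
subsets of $\theta$ that is closed under countable intersections. In any
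extension, a subset of $\theta$ is \emph{null} if it is disjoint from a member
of $\cF_\theta$, and is \emph{positive} otherwise. The phrases ``almost all
$i$'' and ``positively many $i$'' always refer to these notions. In a ccc
extension a countable union of null sets is null, and we use this without
comment.

Ideals on $\omega$ contain the finite sets and are allowed to be improper.
The ideal generated by a family $\cK$ is written $\langle\cK\rangle$.

\begin{definition}\label{rules}
A \emph{list} is a sequence $\vec U=\langle U_i:i<\theta\rangle$ of subsets of
$\omega$ with $\theta\in\Theta$. Let $\vec A$ and $\vec U$ be lists and let
$\cI$ be an ideal.
\begin{enumerate}
\item $\vec A$ is \emph{hitting} if, for each infinite $S\subset\omega$, the set
$S\cap A_i$ is infinite for almost all $i$.
\item $\vec U$ \emph{seals} $D\subset\omega$ if the list with terms
$\omega\setminus(D\cap U_i)$ is hitting.
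\item $\cI$ is \emph{$\vec U$-closed} if $Y\in\cI$ whenever
$Y\setminus U_i\in\cI$ for positively many $i$.
\item $\cI$ is \emph{$\vec A$-tame} if $Y\in\cI$ whenever there is an
$f:Y\to\omega$, with all fibers in $\cI$, such that $f^{-1}[A_i]\in\cI$ for
positively many $i$.
\end{enumerate}
\end{definition}

The ideal of finite sets is $\vec A$-tame when $\vec A$ is hitting. If every
$A_i$ is cofinite, then $\vec A$ is hitting and every ideal is $\vec A$-tame.

The next proposition contains all that we use about the Fr\'echet-Urysohn
property. Its first item comes from Barman and Dow \cite{BaDo}, and the second
is essentially in \cite{HR}. The ideal of nowhere dense subsets of $X$ is
denoted $\nwd(X)$.

\begin{proposition}\label{frechet}
Let $X$ be a crowded Hausdorff Fr\'echet-Urysohn space on $\omega$.
\begin{enumerate}
\item Suppose that $Y$ is a dense subset of an open set $O$, that $x\in O$, and
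that $\cK\subset\nwd(X)$ is countable. Then some infinite $S\subset Y$ converges
to $x$ and is almost disjoint from each member of $\cK$.
\item $\nwd(X)$ is $\vec A$-tame for every hitting list $\vec A$.
\item If positively many terms of a list $\vec U$ have non-empty interior, then
$\vec U$ seals no dense set.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\cK=\{K_n:n\in\omega\}$ and take distinct points
$x_n\in O\setminus\{x\}$ converging to $x$. Choose an infinite
$S_n\subset Y\setminus(\{x\}\cup K_0\cup\dots\cup K_n)$ converging to $x_n$.
Some infinite $S\subset\bigcup_nS_n$ converges to $x$. It meets each $S_n$, and
hence each $K_n$, in a finite set.

(2) Suppose that $Y\cap O$ is dense in a non-empty open set $O$ and that
$f:Y\to\omega$ has nowhere dense fibers. For each $x\in O$, use (1) to choose an
infinite $S_x\subset Y$, converging to $x$, on which $f$ is finite-to-one. For
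almost all $i$, the set $A_i$ has infinite intersection with every $f[S_x]$.
For these $i$ the closure of $f^{-1}[A_i]$ contains $O$.

(3) Suppose that $\vec U$ seals a dense set $D$. For each $x$ choose an infinite
$S_x\subset D$ converging to $x$. For almost all $i$, every $S_x\setminus U_i$ is
infinite, and so $U_i$ has empty interior.
\end{proof}

For a proper ideal $\cJ$, the poset $\mathbb L(\cJ)$ consists of the trees $T$ of
strictly increasing finite sequences of integers that have a stem and satisfy
$\{k:t^\frown k\notin T\}\in\cJ$ for all $t\in T$ extending the stem. The order is
inclusion. Two conditions with the same stem intersect in a condition with that
stem, so the poset is $\sigma$-centered. The generic branch $g$ is a dominating
real, and its range $D$ meets every ground model subset of $\omega$ that is not
in $\cJ$.

A node $s$ \emph{favors} a sentence $\varphi$ if no condition with stem $s$ forces
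$\neg\varphi$. By taking unions of conditions one sees that
\begin{equation}\label{favor}
s\text{ favors }\varphi\quad\text{if and only if}\quad
\{k:s^\frown k\text{ favors }\varphi\}\notin\cJ .
\end{equation}
The following is a rank argument in the tradition of \cite{BD} and \cite{BH}.

\begin{lemma}\label{rank}
Let $\cJ$ be a proper ideal and assume one of the following.
\begin{enumerate}
\item[(a)] $\cJ$ is $\vec A$-tame, and $\dot A_i$ is the check name of $A_i$.
\item[(b)] $\cJ$ is $\vec U$-closed, and $\dot A_i$ names
$\omega\setminus(\dot D\cap U_i)$.
\end{enumerate}
Let $\dot m$ name an integer. If $s$ favors $\varphi$, but favors
$\varphi\wedge\dot m=m$ for no $m$, then $s$ favors
$\varphi\wedge\dot m\in\dot A_i$ for almost all $i$.
\end{lemma}

\begin{proof}
Call a node \emph{good} if it satisfies the conclusion stated for $s$, and
\emph{bad} if it satisfies the hypothesis but is not good. Consider a bad node
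$t$. Let $Y$ be the set of $k$ such that $t^\frown k$ favors
$\varphi\wedge\dot m=m$ for some $m$, and let $f(k)$ be the least such $m$. By
\eqref{favor}, the fibers of $f$ are in $\cJ$.

We show that $Y\in\cJ$. Put $Y_i=f^{-1}[A_i]$ in case (a), and
$Y_i=Y\setminus(f^{-1}[\ran t]\cup U_i)$ in case (b). If $k\in Y_i$, then some
condition with stem $t^\frown k$ forces $f(k)\in\dot A_i$. In case (b) this is
because $f(k)\notin U_i\cap\ran(t^\frown k)$. Thus $t^\frown k$ favors
$\varphi\wedge\dot m\in\dot A_i$ for each $k\in Y_i$. If $Y\notin\cJ$, then
$Y_i\notin\cJ$ for almost all $i$, and $t$ would be good by \eqref{favor}.

The set of $k$ for which $t^\frown k$ is good is also in $\cJ$, again by
\eqref{favor}. Let $B$ be the set of nodes that are bad or do not favor $\varphi$.
We now have $\{k:t^\frown k\notin B\}\in\cJ$ for every $t\in B$. If $s$ were bad,
there would be a condition $T$ with stem $s$ whose nodes extending $s$ are all in
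$B$. As $s$ favors $\varphi$, some extension of $T$ forces
$\varphi\wedge\dot m=m$ for some $m$. The stem of that extension is not in $B$,
which is a contradiction.
\end{proof}

\begin{definition}
A \emph{sealing iteration} is a finite support iteration
$\langle P_\xi:\xi\leq\Lambda\rangle$ of the following form. Write $G_\xi$ for the
$P_\xi$-generic filter and $M_\xi$ for $M_0[G_\xi]$. Each stage $\zeta$ produces a
list $\vec A^\zeta\in M_{\zeta+1}$. An ideal of $M_\xi$ is \emph{tame} if, in
$M_\xi$, it is $\vec A^\zeta$-tame for all $\zeta<\xi$. The \emph{hull} of a list
$\vec U$ in $M_\xi$ is the least tame $\vec U$-closed ideal of $M_\xi$.

At stage $\xi$ a list $\vec U^\xi\in M_\xi$ is offered, and $\cJ_\xi$ is its hull.
If the hull is improper, we replace each term of $\vec U^\xi$ by $\emptyset$ and
let $\cJ_\xi$ be the ideal of finite sets. We force with $\mathbb L(\cJ_\xi)$, let
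$D_\xi$ be the range of the generic branch $g_\xi$, and set
$A^\xi_i=\omega\setminus(D_\xi\cap U^\xi_i)$.
\end{definition}

The hull is obtained from the finite sets by closing, in a transfinite
recursion, under subsets, finite unions, and the rules in items (3) and (4) of
Definition \ref{rules}. Conditions of the iteration are finite partial functions
whose value at $\xi$ is a nice name, forced by the trivial condition to be in
$\mathbb L(\cJ_\xi)$.

Fix a sealing iteration for the rest of the section. We introduce notation that
treats successor steps and limit steps of countable cofinality together.
\begin{itemize}
\item If $\eta=\zeta+1$, let $\eta_n=\zeta$ for all $n$. A sentence of the forcing
language of $\mathbb L(\cJ_\zeta)$ over $M_\zeta$ is \emph{$n$-certain} if it is
forced by a condition with stem $g_\zeta\res n$.
\item If $\eta$ is a limit of countable cofinality, fix in $M_0$ a sequence
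$\langle\eta_n:n\in\omega\rangle$ increasing to $\eta$. A sentence of the forcing
language of $P_\eta$ is \emph{$n$-certain} if it is forced by a member of
$G_{\eta_n}$.
\end{itemize}
A sentence is \emph{$n$-possible} if its negation is not $n$-certain. In both
cases the Boolean values of the $n$-certain sentences form a proper filter that
belongs to $M_{\eta_n}$. A sentence that is true in $M_\eta$ is $n$-certain for
all large $n$, so a sentence that is $n$-possible for infinitely many $n$ is true.
In the limit case, a sentence is $n$-possible just when some condition of
$P_\eta/G_{\eta_n}$ forces it. Hence, in that case, if $\varphi$ is $n$-possible
and $\dot m$ names an integer, then $\varphi\wedge\dot m=m$ is $n$-possible for
some $m$.

For $Y\subset\omega$ in $M_\eta$, with name $\dot Y$, let
\[
Y^{[n]}=\{z:\text{``$z\in\dot Y$'' is $n$-possible}\}\in M_{\eta_n}.
\]
Changing the name changes $Y^{[n]}$ for only finitely many $n$. Given
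$Y,Z\in M_\eta$ and $U\in\bigcup_{\xi<\eta}M_\xi$, we have for all large $n$
\begin{equation}\label{approx}
(Y\cup Z)^{[n]}=Y^{[n]}\cup Z^{[n]},\qquad U^{[n]}=U,\qquad
(Y\cap U)^{[n]}=Y^{[n]}\cap U .
\end{equation}
In particular, $Y\subset Z$ implies $Y^{[n]}\subset Z^{[n]}$ for all large $n$.

When we discuss $\vec A=\vec A^\zeta$ with $\zeta<\eta$, we use the natural names
for its terms, and in the limit case we ignore those $n$ with $\eta_n\leq\zeta$.
Then $A_i^{[n]}=A_i$ unless $\eta=\zeta+1$, in which case $A_i^{[n]}$ is the
cofinite set $\omega\setminus(U^\zeta_i\cap\ran(g_\zeta\res n))$. Either way,
\begin{equation}\label{certain}
A_i\subset A_i^{[n]},\quad\text{and ``$m\in\dot A_i$'' is $n$-certain for every }
m\in A_i^{[n]} .
\end{equation}
Let $\vec A^{[n]}\in M_{\eta_n}$ be the list with terms $A_i^{[n]}$. Every tame
ideal of $M_{\eta_n}$ is $\vec A^{[n]}$-tame.

\begin{lemma}\label{hitting}
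If $\zeta<\eta\leq\Lambda$, then $\vec A^\zeta$ is hitting in $M_\eta$.
Consequently every $\cJ_\xi$ is tame and $\vec U^\xi$-closed.
\end{lemma}

\begin{proof}
The second assertion at $\xi$ follows from the first at $\eta=\xi$. We prove the
first by induction on $\eta$. No reals appear at limits of uncountable
cofinality, so we may assume that the $\eta_n$ are defined. Let
$\vec A=\vec A^\zeta$, let $\dot S$ name an infinite subset of $\omega$, and let
$\sigma_{i,k}$ say that $\dot S\cap\dot A_i$ has an element above $k$. It is
enough to show, for each $n$, that for almost all $i$ every $\sigma_{i,k}$ is
$n$-possible.

If $S^{[n]}$ is infinite, this follows from \eqref{certain}, since
$\vec A^{[n]}$ is hitting in $M_{\eta_n}$. Otherwise, for all large $k$, the least
element of $\dot S$ above $k$ has no $n$-possible value. Then $\eta$ is a
successor and Lemma \ref{rank} applies.
\end{proof}

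We will need the hull of one list at many different stages. The next lemma
controls these later hulls by carrying a given ideal forward through the
iteration. Let $\cI$ be an ideal of $M_\xi$ and put $\cI_\xi=\cI$. For $\eta>\xi$ of
uncountable cofinality, let $\cI_\eta=\bigcup_{\xi\leq\zeta<\eta}\cI_\zeta$. For the
other $\eta>\xi$, let
\[
\cI_\eta=\{Y\in\mathcal P(\omega)\cap M_\eta: Y^{[n]}\in\cI_{\eta_n}
\text{ for all large }n\}.
\]

\begin{lemma}\label{extend}
For $\xi\leq\eta\leq\Lambda$, the set $\cI_\eta$ is an ideal of $M_\eta$ with the
following properties.
\begin{enumerate}
\item $\cI_\eta\cap M_\zeta=\cI_\zeta$ whenever $\xi\leq\zeta\leq\eta$.
\item For each $Y\in\cI_\eta$ there is a countable $\cK\subset\cI$ in $M_\xi$ such
that $\mathcal P(Y)\cap M_\xi\subset\langle\cK\rangle$.
\item If $\vec U\in M_\xi$ and $\cI$ is $\vec U$-closed, then so is $\cI_\eta$.
\item If $\cI$ is a tame ideal of $M_\xi$, then $\cI_\eta$ is a tame ideal of
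$M_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\eta$, the case $\eta=\xi$ being trivial. At limits of
uncountable cofinality (1) is immediate, and each instance of the other items
concerns objects from a single earlier model. So assume that the $\eta_n$ are
defined. By \eqref{approx}, $\cI_\eta$ is an ideal and (1) holds.

For (2), apply the inductive hypothesis to each $Y^{[n]}$ that lies in
$\cI_{\eta_n}$. By the ccc, the union of the resulting families is contained in a
countable $\cK\subset\cI$ from $M_\xi$. If $S\subset Y$ is in $M_\xi$, then
$S=S^{[n]}\subset Y^{[n]}$ for large $n$, and so $S\in\langle\cK\rangle$.

For the remaining items fix $Y\notin\cI_\eta$, and let $L$ be the infinite set of
$n$ with $\eta_n\geq\xi$ and $Y^{[n]}\notin\cI_{\eta_n}$. In (3), for almost all $i$ we have
$Y^{[n]}\setminus U_i\notin\cI_{\eta_n}$ for every $n\in L$. For these $i$,
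\eqref{approx} gives $Y\setminus U_i\notin\cI_\eta$.

For (4), let $\vec A=\vec A^\zeta$ with $\zeta<\eta$, and let $f:Y\to\omega$ have
its fibers in $\cI_\eta$. We must show that $Z_i=f^{-1}[A_i]$ is not in $\cI_\eta$
for almost all $i$. Let $\dot f$ name a function from $\omega$ to $\omega$ that
extends $f$, and use the natural names for the sets $Z_i$ and for the fibers of
$f$. For $n\in L$, define a partial function $f_n\in M_{\eta_n}$ on $Y^{[n]}$ by
letting $f_n(z)$ be the least $m$, if there is one, such that
$z\in\dot Y\wedge\dot f(z)=m$ is $n$-possible. By \eqref{certain},
\begin{equation}\label{pre}
f_n^{-1}\bigl[A_i^{[n]}\bigr]\subset Z_i^{[n]}\quad\text{for every }i .
\end{equation}
Also $Y^{[n]}\setminus\dom f_n\subset Z_i^{[n]}$ for almost all $i$. Indeed, this
set is empty in the limit case, and Lemma \ref{rank} applies to each of its
elements in the successor case.

Suppose that $n\in L$ and that every fiber of $f_n$ is in $\cI_{\eta_n}$. One of
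$\dom f_n$ and $Y^{[n]}\setminus\dom f_n$ is not in $\cI_{\eta_n}$, and this ideal is
$\vec A^{[n]}$-tame. It follows that $Z_i^{[n]}\notin\cI_{\eta_n}$ for almost all
$i$. If there are infinitely many such $n$, we are done.

Otherwise, for all large $n\in L$ there is a least $m_n$ with
$f_n^{-1}(m_n)\notin\cI_{\eta_n}$. Since
$f_n^{-1}(m)\subset(f^{-1}(m))^{[n]}$ and $f^{-1}(m)\in\cI_\eta$, the map
$n\mapsto m_n$ is finite-to-one. This map belongs to $M_\eta$. By Lemma
\ref{hitting}, for almost all $i$ there are infinitely many $n$ with $m_n\in A_i$.
For such $i$ and $n$, \eqref{certain} and \eqref{pre} give
$Z_i^{[n]}\notin\cI_{\eta_n}$. Thus $Z_i\notin\cI_\eta$.
\end{proof}

We come to the main lemma. It places no restriction on the stages at which the
open sets of the space appear.

\begin{lemma}\label{mainLemma}
Let $\xi<\delta\leq\Lambda$, and let $\vec U\in M_\xi$ be a list that is offered at
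cofinally many stages below $\delta$. Let $\cI$ be a proper, tame,
$\vec U$-closed ideal of $M_\xi$. In $M_\Lambda$, let $X$ be a crowded Hausdorff
Fr\'echet-Urysohn space on $\omega$, of $\pi$-weight less than
$\operatorname{cf}(\delta)$, in which positively many $U_i$ have non-empty
interior.

Then there are a non-empty open $W\subset X$ and a countable $\cK\subset\cI$ in
$M_\xi$ such that $\mathcal P(W)\cap M_\xi\subset\langle\cK\rangle$.
\end{lemma}

\begin{proof}
Note that $\operatorname{cf}(\delta)$ is uncountable. Let $Z$ be the set of stages
in $[\xi,\delta)$ at which $\vec U$ is offered. For $\zeta\in Z$, Lemma
\ref{extend} shows that $\cI_\zeta$ is proper, tame and $\vec U$-closed. So
$\vec U$ is not replaced at stage $\zeta$, and $\cJ_\zeta\subset\cI_\zeta$.

\begin{claim}\label{meets}
If $\delta\leq\eta\leq\Lambda$ and $Y\subset\omega$ is in $M_\eta\setminus\cI_\eta$,
then $Y$ meets $D_\zeta$ for all large enough $\zeta\in Z$.
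\end{claim}

\begin{proof}[Proof of Claim]
If $\eta=\delta$, then $Y\in M_\zeta\setminus\cJ_\zeta$ for all large $\zeta\in Z$,
and the conclusion holds by genericity. We continue by induction, limits of
uncountable cofinality being trivial. At any other $\eta>\delta$, there are
infinitely many $n$ with $\eta_n\geq\delta$ and $Y^{[n]}\notin\cI_{\eta_n}$. For all
large $\zeta\in Z$, the set $D_\zeta$ meets every one of these $Y^{[n]}$. By
\eqref{approx}, $Y\cap D_\zeta$ is then non-empty.
\end{proof}

By Lemma \ref{hitting}, $\vec U$ seals each $D_\zeta$ ($\zeta\in Z$) in $M_\Lambda$.
By Proposition \ref{frechet}(3), none of these sets is dense. As $X$ has a
$\pi$-base of size less than $\operatorname{cf}(\delta)$, some non-empty open $W$
misses $D_\zeta$ for cofinally many $\zeta\in Z$. Claim \ref{meets} gives
$W\in\cI_\Lambda$, and Lemma \ref{extend}(2) supplies $\cK$.
\end{proof}

\section{The model}

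From now on $\kappa$ and $\lambda$ satisfy the hypotheses of Theorem \ref{main} in
$V$, and $E$ is the set of cardinals below $\kappa$ that are measurable in $V$. Let
$\Theta=\{\omega_1,\kappa\}\cup E$. In $V$, let $\cF_{\omega_1}$ and $\cF_\kappa$ be
the filters of co-bounded sets, and for $\theta\in E$ let $\cF_\theta$ be a
non-principal $\theta$-complete ultrafilter on $\theta$. For $\alpha<\kappa$ put
\[
\Theta_\alpha=\{\omega_1,\kappa\}\cup\{\theta\in E:\theta\leq\alpha\}.
\]

Let $\mathbb C_\alpha$ be the L\'evy collapse $\operatorname{Col}(\omega_1,{<}\alpha)$,
let $H$ be $\mathbb C_\kappa$-generic over $V$, and let $H_\alpha=H\cap\mathbb C_\alpha$.
Put $M_0=V[H]$. The collapse adds no countable sequences of elements of $V$, so each
$\cF_\theta$ remains closed under countable intersections.

Over $M_0$ we force with a sealing iteration whose length is the ordinal product
$\Lambda=\lambda\kappa$. The interval $[\lambda\alpha,\lambda(\alpha+1))$ is called
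\emph{block $\alpha$}. We arrange by recursion that $P_{\lambda\alpha}\in V[H_\alpha]$.
In $V[H_\alpha]$ there are at most $\lambda$ sequences of nice
$P_{\lambda\alpha}$-names for subsets of $\omega$ whose length is in $\Theta_\alpha$.
We enumerate them in $V[H_\alpha]$ along block $\alpha$, each $\lambda$ times, and
offer the lists they name. The enumerations are chosen by means of a fixed
well-ordering in $V$ of their $\mathbb C_\alpha$-names, so that the sequence of
enumerations for the blocks up to $\alpha$ lies in $V[H_\alpha]$.

To justify the recursion, one checks by induction on $\xi\leq\lambda(\alpha+1)$ that
$V[H_\alpha]$ and $V[H]$ compute the same $P_\xi$, and that it is a subset of $V$ of
size at most $\lambda$. If this holds at $\xi$, then by the ccc the two models have
the same maximal antichains and the same nice names for reals, and all of these
are elements of $V$. So $V[H_\alpha][G_\xi]$ and $M_\xi$ have the same reals and
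compute the same hulls. The two models therefore agree on $P_{\xi+1}$. Limit steps
are immediate.

The final model $M_\Lambda$ is a $\kappa$-cc extension of $V$ in which every
countable set of ordinals is covered by a countable set from $V$. In it
$\kappa=\omega_2$, the set $E$ is stationary, and the members of $E$ have cofinality
$\omega_1$. Counting names gives $\mathfrak c=\lambda$. The reals $g_{\lambda\alpha}$
($\alpha<\kappa$) are increasing and cofinal mod finite, so
$\mathfrak b=\mathfrak d=\kappa$.

We will work with the increasing sequence of inner models
\[
N_\alpha=V[H_\alpha][G_{\lambda\alpha}]\qquad(\alpha<\kappa).
\]
By a real we mean a subset of $\omega$. Through a pairing function every real codes
a countable family of reals, and we treat such families as reals. We record three
facts.
\begin{enumerate}
\item[(N1)] $N_\alpha$ and $M_{\lambda\alpha}$ have the same reals. If
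$\alpha\in E\cup\{\kappa\}$, each real of $M_{\lambda\alpha}$ lies in $N_\gamma$ for
some $\gamma<\alpha$.
\item[(N2)] Each list in $N_\alpha$ with length in $\Theta_\alpha$ is offered
cofinally often in block $\alpha$. If $\zeta$ is in block $\alpha$, then
$\vec A^\zeta$ lies in $N_{\alpha+1}$ and has length in $\Theta_\alpha$.
\item[(N3)] If $\langle r_i:i<\kappa\rangle\in M_\Lambda$ is a sequence of reals, then
$\langle r_i:i<\alpha\rangle\in N_\alpha$ for a club of $\alpha<\kappa$.
\end{enumerate}
For (N3), take in $V[H]$ a sequence of nice names $\dot r_i$, and take a
$\mathbb C_\kappa$-name for this sequence. For each $i$ there is a $\gamma<\kappa$
such that $\dot r_i$ is a $P_{\lambda\gamma}$-name and a maximal antichain contained in
$\mathbb C_\gamma$ decides which element of $V$ it is. Any $\alpha$ closed under
$i\mapsto\gamma$ is as required.

A $\kappa$-sequence of reals from a single $N_\beta$ need not itself belong to any
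$N_\gamma$. The next lemma provides a substitute for it.

\begin{lemma}\label{select}
Let $\langle r_i:i<\kappa\rangle\in M_\Lambda$ be a sequence of reals from
$N_{\beta_0}$, where $\beta_0<\kappa$. Then for some $\beta<\kappa$ there are, in
$N_\beta$, a strictly increasing $e:\kappa\to\kappa$ and a sequence of reals
$\langle r'_i:i<\kappa\rangle$ such that $R=\{i:r'_i=r_{e(i)}\}$ has this property:
\begin{enumerate}
\item[$(\dagger)$] if $\beta\leq\gamma<\kappa$, then $R$ meets every uncountable
subset of $\kappa\setminus\gamma$ that belongs to $N_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $V$ with $\mathbb C_\kappa*\dot P_\Lambda$. The conditions $(c,p)$, where
$p\in V$ and $c$ forces $p\in\dot P_\Lambda$, are dense. Let $q$ force the hypothesis.
For each $\alpha\in E$ choose $(c_\alpha,p_\alpha)\leq q$ and $\dot s_\alpha\in V$ such
that $(c_\alpha,p_\alpha)$ forces $\dot s_\alpha$ to be a nice
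$P_{\lambda\beta_0}$-name whose value is $r_\alpha$. By pressing down, there are
$\beta\geq\beta_0$ and a stationary $T_0\subset E\setminus\beta$ such that
$c_\alpha\res\alpha\in\mathbb C_\beta$ and
$\dom p_\alpha\cap\lambda\alpha\subset\lambda\beta$ for $\alpha\in T_0$. We may also
assume that $c_\alpha\in\mathbb C_{\alpha'}$ and $\dom p_\alpha\subset\lambda\alpha'$
whenever $\alpha<\alpha'$ are in $T_0$. By the $\kappa$-cc, some extension of $q$
forces that $\kappa$ many of the $(c_\alpha,p_\alpha)$, $\alpha\in T_0$, are in the
generic filter. By density we may assume that this happens for our filter.

The set
\[
T=\{\alpha\in T_0: c_\alpha\res\alpha\in H_\beta\text{ and }
p_\alpha\res\lambda\alpha\in G_{\lambda\beta}\}
\]
is then unbounded, and it belongs to $N_\beta$. Let $e$ be its increasing
enumeration, and let $r'_i$ be the evaluation of $\dot s_{e(i)}$ by
$G_{\lambda\beta_0}$.

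Let $\gamma\geq\beta$ and let $\Gamma\in N_\gamma$ be an uncountable subset of
$\kappa\setminus\gamma$. Then $e[\Gamma]\subset T\setminus\gamma$. By the product
lemma, the part of $H$ above $\gamma$ is generic over $N_\gamma$. Conditions of the
collapse are countable, and the $c_\alpha\res[\alpha,\kappa)$ have pairwise disjoint
domains. So $c_\alpha\in H$ for infinitely many $\alpha\in e[\Gamma]$. The set of these
$\alpha$ lies in $M_{\lambda\gamma}$. The corresponding $p_\alpha$ are conditions in
$P_\Lambda/G_{\lambda\gamma}$ whose supports are pairwise disjoint above
$\lambda\gamma$, so by genericity one of them is in $G_\Lambda$. If its index is
$e(i)$, then $i\in\Gamma\cap R$.
\end{proof}

Closing an ideal under the tameness rules may add sets over which we have no
control. The measures allow us to write down an ideal that is tame already.

Fix $\alpha\in E$. For $n\geq1$ let $\cF_\alpha^n$ be the $n$-th Fubini power of
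$\cF_\alpha$, computed in $V$, and use it to define null and positive subsets of
$\alpha^n$. For a subset $B$ of a product, write $B_t=\{u:(t,u)\in B\}$ and
$B^u=\{t:(t,u)\in B\}$. Directly from the definition, in any extension, a set
$B\subset\alpha^m\times\alpha^n$ is positive if positively many $B_t$ are positive.

\begin{proposition}\label{fubini}
Let $\gamma<\alpha$ and $B\in N_\gamma$, and assume that $B_t$ is null for almost all
$t$.
\begin{enumerate}
\item If $B\subset\alpha\times\alpha^n$, then $B$ is null.
\item If $B\subset\alpha^n\times\theta$ with $\theta\in\Theta_\gamma$, then $B^j$ is
null for almost all $j<\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $|\mathbb C_\gamma|<\alpha$, each $\cF_\alpha^n$ generates an $\alpha$-complete
ultrafilter in $V[H_\gamma]$, by the L\'evy--Solovay theorem \cite{LS}. Take a set $F$
in the filter on the first factor such that $B_t$ is null for all $t\in F$. The model
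$N_\gamma$ is a ccc extension of $V[H_\gamma]$, and the filters are closed under
countable intersections. So there is a function $t\mapsto F_t$ in $V[H_\gamma]$, with
values in the filter on the second factor, such that $B_t\cap F_t=\emptyset$ for
$t\in F$.

In (1), the set $\bigcup_{t\in F}\{t\}\times F_t$ is positive and lies in $V[H_\gamma]$.
It therefore contains a member of $\cF_\alpha^{n+1}$, and it is disjoint from $B$.

In (2), if $\theta<\alpha$, then $|\cF_\theta|<\alpha$, and we can shrink $F$ so that
$F_t$ is constant on it. If $\theta=\kappa$, then $\bigcap_{t\in F}F_t$ is co-bounded.
In both cases $B$ is disjoint from $F\times F'$ for some $F'\in\cF_\theta$.
\end{proof}

\begin{lemma}\label{measure}
Let $\beta<\alpha\in E$, and let $\langle\cK_i:i<\alpha\rangle\in N_\beta$ be a sequence
of countable families of reals. Suppose that
\begin{enumerate}
\item $\vec U\in N_\alpha$ is a list of length $\alpha$ with
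$\mathcal P(U_i)\cap N_i\subset\langle\cK_i\rangle$ for each $i<\alpha$, and
\item $R\subset\alpha$, in $M_\Lambda$, meets every positive subset of $\alpha$ that
lies in $\bigcup_{\gamma<\alpha}N_\gamma$.
\end{enumerate}
Then $M_{\lambda\alpha}$ has a tame $\vec U$-closed ideal $\cI$ that is contained in
$\bigl\langle\bigcup_{i\in R}\cK_i\bigr\rangle$.
\end{lemma}

\begin{proof}
For $t\in\alpha^n$ let $\cK_t=\bigcup_{k<n}\cK_{t(k)}$. For $Y\subset\omega$ in
$M_{\lambda\alpha}$ let
\[
\Gamma_n(Y)=\{t\in\alpha^n:Y\in\langle\cK_t\rangle\}.
\]
By (N1), each $\Gamma_n(Y)$ lies in some $N_\gamma$ with $\gamma<\alpha$. Let $\cI$
consist of those $Y$ for which $\Gamma_n(Y)$ is positive for some $n\geq1$. Since
$\Gamma_m(Y)\times\Gamma_n(Z)\subset\Gamma_{m+n}(Y\cup Z)$, this is an ideal of
$M_{\lambda\alpha}$. By Proposition \ref{fubini}(1) and induction on $n$, the set $R^n$
meets every positive subset of $\alpha^n$ in $\bigcup_{\gamma<\alpha}N_\gamma$. Hence
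$\cI\subset\langle\bigcup_{i\in R}\cK_i\rangle$.

To see that $\cI$ is $\vec U$-closed, suppose that $Y\setminus U_i\in\cI$ for positively
many $i$. There is a single $n$ such that $\Gamma_n(Y\setminus U_i)$ is positive for
positively many $i$. Consider any such $i$ that is large enough that $i\geq\beta$ and
$Y\in N_i$. Given $t\in\Gamma_n(Y\setminus U_i)$, let $K\supset Y\setminus U_i$ be the
union of a finite set and finitely many members of $\cK_t$. Then $K\in N_\beta$, so
$Y\setminus K$ is a subset of $U_i$ that lies in $N_i$. Thus
$Y\setminus K\in\langle\cK_i\rangle$, and $i^\frown t\in\Gamma_{n+1}(Y)$. It follows that
$\Gamma_{n+1}(Y)$ is positive.

To see that $\cI$ is tame, let $\vec A=\vec A^\zeta$ with $\zeta<\lambda\alpha$, and let
$\theta$ be its length. Suppose that $f:Y\to\omega$ has its fibers in $\cI$ and that
$f^{-1}[A_j]\in\cI$ for positively many $j$. For some $n$, the set
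\[
B=\{(t,j)\in\alpha^n\times\theta: f^{-1}[A_j]\in\langle\cK_t\rangle\}
\]
has $B^j$ positive for positively many $j$. By (N1) and (N2), there is a
$\gamma<\alpha$ with $B\in N_\gamma$ and $\theta\in\Theta_\gamma$. By Proposition
\ref{fubini}(2), $B_t$ is positive for positively many $t$.

Fix such a $t$. As $\langle\cK_t\rangle$ is countably generated, a single
$K\in\langle\cK_t\rangle$ contains $f^{-1}[A_j]$ for positively many $j$. The set
$f[Y\setminus K]$ misses these $A_j$, so it is finite by Lemma \ref{hitting}. Thus
$Y_m=\{z\in Y:f(z)\geq m\}$ is in $\langle\cK_t\rangle$ for some $m$. One value of $m$
serves for positively many $t$, and then $Y_m\in\cI$. Since $Y\setminus Y_m$ is a finite
union of fibers, $Y\in\cI$.
\end{proof}

\section{The spaces in the model}

We now apply Lemma \ref{mainLemma} twice. The first application uses the
uncountability of the $\pi$-weight, and the second uses the open sets produced by the
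first.

\begin{proof}[Proof of Theorem \ref{main}]
Work in $M_\Lambda$, and suppose that $X$ is a countable regular Fr\'echet-Urysohn space
of $\pi$-weight $\mu\in\{\omega_1,\kappa\}$. Removing the closure of the set of isolated
points leaves an open subspace of the same $\pi$-weight. So we may assume that $X$ is
crowded and that its underlying set is $\omega$.

\begin{claim}\label{first}
For stationarily many $\alpha\in E$ there is a list $\vec U\in N_\alpha$, with length in
$\Theta_\alpha$, such that positively many $U_i$ have non-empty interior and the hull of
$\vec U$ in $M_{\lambda\alpha}$ is contained in $\nwd(X)$.
\end{claim}

\begin{proof}[Proof of Claim]
The requirement on the hull follows from
\begin{enumerate}
\item[$(*)$] $\bigcap_{i\in\Gamma}\overline{U_i}$ has empty interior for every positive
$\Gamma\in N_\alpha$.
\end{enumerate}
To see this, carry out in $N_\alpha$ the recursion that generates the hull, and check
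inductively that it stays inside $\nwd(X)$. The tameness rules are handled by Lemma
\ref{hitting} and Proposition \ref{frechet}(2). If $Y$ is added by the rule for $\vec U$,
then there is a positive $\Gamma\in N_\alpha$ such that $Y\setminus U_i$ is nowhere dense
for each $i\in\Gamma$. The interior of $\overline Y$ is contained in each of these
$\overline{U_i}$, and so is empty by $(*)$.

Call a set \emph{solid} if it is closed and has non-empty interior. By regularity, every
non-empty open set contains a solid set. Fix a $\pi$-base $\{O_j:j<\mu\}$ and, for each
$i<\mu$, a non-empty open set $O'_i$ that contains no $O_j$ with $j\leq i$. The
intersection of unboundedly many of the $O'_i$ has empty interior. There are three cases.

If $\mu=\omega_1$, choose solid sets $U_i\subset O'_i$. By (N3), this list lies in
$N_\alpha$ for all large $\alpha$, and it satisfies $(*)$.

Next suppose that $\mu=\kappa$ and that, for some $\beta_0<\kappa$, every non-empty open
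set contains a solid set from $N_{\beta_0}$. Choose such sets $r_i\subset O'_i$, apply
Lemma \ref{select}, and let $U_i=r'_i$. If $\alpha\geq\beta$ and $\Gamma\in N_\alpha$ is
unbounded in $\kappa$, then $(\dagger)$, applied to the tails of $\Gamma$, shows that
$\Gamma\cap R$ is unbounded. For $i\in R$, the set $U_i$ is a solid subset of
$O'_{e(i)}$. So $(*)$ holds and positively many $U_i$ are solid.

In the remaining case there is, for each $\gamma<\kappa$, a solid set $U_\gamma$ that
contains no solid set from $N_\gamma$. By (N3), for stationarily many $\alpha\in E$ the
list $\langle U_\gamma:\gamma<\alpha\rangle$ lies in $N_\alpha$. If $\Gamma\in N_\alpha$ is a
positive subset of $\alpha$, then the closed set $\bigcap_{\gamma\in\Gamma}U_\gamma$ lies
in $N_\alpha$. By (N1) it lies in $N_\gamma$ for some $\gamma\in\Gamma$, and so it is not
solid. This is $(*)$.
\end{proof}

\begin{claim}\label{thin}
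There is a $\beta_0<\kappa$ such that, for every $\gamma<\kappa$, there are a non-empty
open set $W_\gamma$ and a countable $\cK_\gamma\subset\nwd(X)$ in $N_{\beta_0}$ with
$\mathcal P(W_\gamma)\cap N_\gamma\subset\langle\cK_\gamma\rangle$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\alpha$ and $\vec U$ be as in Claim \ref{first}. By (N2), and since $\mu<\lambda$,
Lemma \ref{mainLemma} applies to the hull of $\vec U$ with $\xi=\lambda\alpha$ and
$\delta=\lambda(\alpha+1)$. It gives a non-empty open $W_\alpha$ and a countable
$\cK_\alpha\subset\nwd(X)$ in $N_\alpha$ with
$\mathcal P(W_\alpha)\cap N_\alpha\subset\langle\cK_\alpha\rangle$. By (N1) and pressing
down, a single $N_{\beta_0}$ contains $\cK_\alpha$ for unboundedly many $\alpha$. For an
arbitrary $\gamma$, use the pair belonging to the least such $\alpha\geq\gamma$.
\end{proof}

Apply Lemma \ref{select} to $\langle\cK_\gamma:\gamma<\kappa\rangle$, obtaining $\beta$,
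$e$, $\langle\cK'_i:i<\kappa\rangle$ and $R$. For $i\in R$ we have
$\cK'_i=\cK_{e(i)}\subset\nwd(X)$. Let $U_i=W_{e(i)}$ if $i\in R$, and let
$U_i=\emptyset$ otherwise. Since $e(i)\geq i$,
\[
\mathcal P(U_i)\cap N_i\subset\langle\cK'_i\rangle\quad\text{for all }i<\kappa .
\]
For each $x\in X$ and each countable $a\subset\kappa$ from $V$, Proposition
\ref{frechet}(1) gives an infinite set $S(a,x)$ that converges to $x$ and is almost
disjoint from every member of $\bigcup_{i\in a\cap R}\cK'_i$. Each ordinal below $\kappa$
has fewer than $\kappa$ countable subsets in $V$. Using (N3) and the stationarity of $E$,
we can therefore choose $\alpha\in E$ above $\beta$ so that
\begin{enumerate}
\item $\vec U=\langle U_i:i<\alpha\rangle$ lies in $N_\alpha$, and
\item $S(a,x)\in N_\alpha$ for every $x\in X$ and every countable $a\subset\alpha$ from $V$.
\end{enumerate}

Every tail of a positive subset of $\alpha$ is uncountable. So, by $(\dagger)$, the set
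$R\cap\alpha$ meets every positive subset of $\alpha$ in
$\bigcup_{\gamma<\alpha}N_\gamma$. In particular it meets every member of $\cF_\alpha$,
and hence positively many terms of $\vec U$ are non-empty open sets. Lemma \ref{measure}
gives a tame $\vec U$-closed ideal $\cI$ of $M_{\lambda\alpha}$ with
\[
\cI\subset\Bigl\langle\,\bigcup_{i\in R\cap\alpha}\cK'_i\Bigr\rangle\subset\nwd(X).
\]
This ideal is proper, so Lemma \ref{mainLemma} applies once more, in block $\alpha$. We
obtain a non-empty open $W$ and a countable $\cK\subset\cI$ with
$\mathcal P(W)\cap N_\alpha\subset\langle\cK\rangle$.

There is a countable $a\subset\alpha$ in $V$ such that
$\cK\subset\langle\bigcup_{i\in a\cap R}\cK'_i\rangle$. Pick $x\in W$ and let
$S=S(a,x)\cap W$. This is a cofinite subset of $S(a,x)$, so it lies in $N_\alpha$, and
therefore $S\in\langle\cK\rangle$. But $S$ is infinite and is almost disjoint from every
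member of $\cK$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{spectrum} and \ref{independent}]
Adding a Cohen subset of $\kappa^+$ makes $2^\kappa=\kappa^+$ and adds no subsets of
$\kappa$. We may therefore apply Theorem \ref{main} with $\lambda=\kappa^+$, which
becomes $\omega_3$. A countable space has $\pi$-weight at most $\mathfrak c$, so only the
infinite values $\omega$ and $\mathfrak c$ remain. They are attained by $\mathbb Q$ and by
the ZFC example of $\pi$-weight at least $\mathfrak b$ in \cite{Dow14}. This proves
Corollary \ref{spectrum} and one half of Corollary \ref{independent}. For the other half,
take a model of $\mathfrak b=\mathfrak c=\omega_3$. By \cite[Theorem 2]{DP}, it has a
countable regular Fr\'echet-Urysohn space of $\pi$-weight $\mathfrak b$.
\end{proof}

\end{document}
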